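\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{braket}
\usepackage{booktabs}

\newtheorem{definition}{Definition}
\newtheorem{property}{Property}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Exact Bit-Vector Abstractions to Verify Quantum Error Detection \& Entanglement at Every Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Circuits for error detection and entanglement generation come in infinite
families, but bit-vector verification treats one size at a time. This paper
gives a decision procedure that covers all sizes. It uses an exact
abstraction of stabilizer circuits whose bits are computed by a finite
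automaton from the binary digits of the size and of the qubit indices. The
circuits may combine parallel layers, fan-outs, trees, ladders, measurement
with feed-forward, repeated syndrome rounds, and loops of linear depth on
lattices of any dimension. We decide state preparation, syndrome extraction,
unitary equivalence, and detection of a fixed number of faults. Lattice loops
may have boundaries and defects, provided that the sets of coordinates they
test are nested. This condition is exact: every non-nested pattern makes the
verification of GHZ preparation undecidable. Allowing any superlinear depth,
or allowing Toffoli gates, does the same.
\end{abstract}

\section{Introduction}
A fault-tolerant quantum computer must prepare entangled states and measure
error syndromes on many qubits. The circuits for these tasks are usually
produced by a short program that takes a size, such as a code distance or a
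number of rounds. A designer needs the program to be right at every size.

Govindankutty~\cite{source} reduced the verification of such circuits to
bit-vector queries. That work checked three small codes and
Greenberger--Horne--Zeilinger (GHZ) circuits on up to 8,192 qubits. A sequel
reaches 262,144 qubits~\cite{sequel}. Each query concerns one size, and each
circuit must keep superposition separate from its action on basis states.
Existing decision procedures for all sizes~\cite{swta,ladder} read the qubits
one after another. They are designed for circuits that repeat a fixed pattern
along a line.

We let an automaton read the \emph{binary digits of the indices} instead. The
amount of entanglement is then no obstacle. The contributions are as follows.
\begin{itemize}
\item An algorithm that takes a stabilizer program and a correctness property
and returns a finite automaton accepting exactly the correct sizes
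(Theorem~\ref{thm:main}). It needs no invariants from the user.
\item A proof that the abstraction of a linear-depth lattice loop with nested
boundaries and defects is computed by a finite automaton
(Lemmas~\ref{lem:infinite} and~\ref{lem:torus}). This is the main technical
step.
\item Matching undecidability results for the defect pattern, the depth, and
the gate set (Theorem~\ref{thm:sharp}). In particular, a defect pattern has a
decidable verification problem if and only if it is a chain.
\end{itemize}
The results concern decidability. We give no implementation and no bound on
the time needed to build the automaton.

\section{Theoretical Background}
We use the Hadamard gate $H$, the phase gate $S=\mathrm{diag}(1,i)$, the gates
$I$, $X$ and C-NOT, measurement in the computational basis, and reset to
$\ket0$. A measurement leaves its outcome in the measured qubit, so it is the
dephasing channel. Pauli feed-forward is a controlled gate from that qubit. A
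circuit defines a channel $\cE$, and the adjoint $\cE^\dagger$ carries
observables from the output back to the input.

\subsection{Quantum Entanglement}
A stabilizer state is the unique common $+1$ eigenvector of a set of commuting
signed Pauli operators. The state
$(\ket0^{\otimes m}+\ket1^{\otimes m})/\sqrt2$ has the generators
$X_1\cdots X_m$ and $Z_jZ_{j+1}$ for $j<m$. It is the Bell state for $m=2$ and
the GHZ state for larger $m$.

\subsection{Quantum Errors and Error Correcting Codes}
A stabilizer code is given by commuting signed Pauli \emph{checks}
$g_1,\dots,g_m$, which need not be independent. Put
$\Pi_s=\prod_j(I+(-1)^{s_j}g_j)/2$ for $s\in\F^m$. Ideal syndrome extraction
is the channel
\begin{equation}\label{eq:ideal}
\rho\mapsto\sum_s\Pi_s\rho\,\Pi_s\otimes\ket{s}\!\bra{s}.
\end{equation}
A code is specified together with \emph{logical operators}. These and the
checks generate, up to phase, all Pauli operators that commute with every
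check.

\subsection{Formal Verification}
Write a tuple of integers as parallel tracks, each holding a sign and then
binary digits, least significant first and padded with zeros. A relation on
$\Z^k$ is \emph{automatic} if a finite automaton recognizes these words. A
function is automatic if its graph is. We use three published facts.

\textbf{(F1)} Addition, order, and congruence modulo a constant are automatic.
Automatic relations are effectively closed under Boolean operations and the
quantifiers $\exists,\forall$. Emptiness is decidable~\cite{bhmv}.

\textbf{(F2)} Let $R(a,b)$ be automatic, with finitely many $b$ for each $a$.
Then the set of $a$ having an odd number of such $b$ is effectively
automatic~\cite{krs}.

\textbf{(F3)} A function $f:\N^k\to\F$ is automatic if and only if the power
series $\sum_v f(v)y_1^{v_1}\cdots y_k^{v_k}$ is algebraic over
$\F(y_1,\dots,y_k)$. This is Salon's multivariate form of Christol's
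theorem~\cite{salon}.

A matrix over $\F$ is called automatic if its entries are an automatic
function of the row, the column, and all parameters on which it depends. By
(F2), a product of a fixed number of automatic matrices is automatic whenever
the sums involved are finite.

\section{Existing Approaches}
The abstraction of~\cite{source} stores a Hadamard counter and a basis value
for each qubit. The sequel~\cite{sequel} identifies a fragment of
$\{H,X,\text{C-NOT}\}$ circuits on which it is sound, and checks surface codes
up to distance 101. General stabilizer circuits and circuit faults are outside
its scope.

At a fixed size, stabilizer tableaux~\cite{ag} give complete polynomial-time
checks~\cite{kbp,tcl}. Our gate rules are the standard tableau rules, and our
properties use the stabilizer flows of~\cite{flows}. We claim no novelty for
Lemmas~\ref{lem:exact} and~\ref{lem:meaning}, which record these facts in the
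form we need.

The closest works treat all sizes. Abdulla \emph{et al.}~\cite{lsta,swta}
represent families of states by tree automata with one level per qubit.
Chuklanov~\cite{ladder} decides equivalence of \emph{ladder programs}, which
are finite sequences of sweeps along a line. These methods allow non-Clifford
gates, and~\cite{ladder} also allows a classical bit string as a parameter. We
allow neither. However, ladder programs have bounded operator Schmidt rank
across every cut of the line. Even the layer that couples qubit $i$ to qubit
$n-1-i$ is excluded~\cite{ladder}. Our class contains the Clifford ladder
programs without a bit string. It also contains that layer, lattices of any
dimension, and loops that update the whole lattice a linear number of times.

Ye and Palsberg~\cite{pcqec} certify circuit-level distance for whole code
families, starting from supplied invariant proofs. Their distance bounds grow
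with the size. Our fault property concerns a fixed number of faults, but it is
decided with no supplied proof.

Several ideas in our proofs come from other areas. Translation-invariant
linear cellular automata are known to have automatic space-time
diagrams~\cite{ahpps,ry}, and Clifford automata have self-similar
ones~\cite{gnw}. Walks in a half-space have algebraic generating
functions~\cite{bk}. We handle a nested sequence of defects by iterating the
standard resolvent expansion. Nested zero tests also appear as a decidable
case of Petri net reachability~\cite{reinhardt}. Finding an automaton by
guessing it and checking its recurrence is the method of self-verifying
predicates~\cite{kss}.

\section{Verification Framework}
This section defines the abstraction, the programs, and the properties.

\subsection{Abstractions}
\begin{definition}[Abstract Observable]
A vector $v$ assigns two bits $(x,z)$ to each qubit. The operator $P(v)$ is the
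tensor product with factor $I,X,Z,Y$ for $(x,z)=(0,0),(1,0),(0,1),(1,1)$,
respectively. An abstract observable consists of $v$, a sign bit $\sigma$, and
a zero flag $\kappa$. It denotes $0$ if $\kappa=1$, and $(-1)^\sigma P(v)$
otherwise.
\end{definition}

\begin{definition}[Abstract Gates]
Each gate $G$ has a linear map $L_G$, a sign function $\sigma_G$, and a zero
test $\kappa_G$, given in Table~\ref{tab:gates}. Bits that are not listed stay
unchanged. The two functions are evaluated before $L_G$ is applied.
\end{definition}

\begin{table}[h]
\centering
\caption{Backward action of the gates over $\F$}
\label{tab:gates}
\begin{tabular}{llll}
\toprule
$G$ & $L_G$ & $\sigma_G$ & $\kappa_G$\\
\midrule
$I$ & identity & $0$ & $0$\\
$X$ & identity & $z$ & $0$\\
$H$ & $(x,z)\mapsto(z,x)$ & $xz$ & $0$\\
$S$ & $z\mapsto z+x$ & $x(1+z)$ & $0$\\
C-NOT$_{c\to t}$ & $x_t\mapsto x_t+x_c$, & $x_cz_t(1+x_t+z_c)$ & $0$\\
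 & $z_c\mapsto z_c+z_t$ & & \\
measure & identity & $0$ & $x$\\
reset & $(x,z)\mapsto(0,0)$ & $0$ & $x$\\
\bottomrule
\end{tabular}
\end{table}

\begin{definition}[Family and Trace]
A \emph{family} has an automatic set $\cP\subseteq\N^k$ of sizes. For each
$p\in\cP$ it has a finite set of qubits and a finite set of locations, both
named by integer tuples. Each location $\lambda$ carries one gate $G_\lambda$.
The two sets, the gate types, and the gate operands are automatic, jointly in
$p$. Gates run in lexicographic order of their locations. An extra location
$\bot$, with no gate, precedes all others.

Write $L_\lambda$ for the linear map of $G_\lambda$. If
$\lambda_1<\dots<\lambda_m$ are the locations after $\lambda$, put
\[
V_p(\lambda)=L_{\lambda_1}\cdots L_{\lambda_m}.
\]
We call $V$ the \emph{trace}. The family is \emph{regular} if $V$ is automatic.
\end{definition}

\begin{definition}[Blocks]
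A \emph{block} is a family of one of four kinds.
\begin{enumerate}
\item A \emph{layer} has gates on pairwise disjoint qubits.
\item A \emph{fan} has only C-NOT gates, and no qubit is both a control and a
target.
\item A \emph{forest} has one C-NOT from parent to child on each edge of a
rooted forest whose ancestor relation is automatic. The edge into a vertex
precedes the edges out of it.
\item A \emph{sweep} acts on a line of cells, each holding a fixed number of
qubits, and on a fixed number of carrier qubits. It applies one fixed circuit
to the carriers and a window of consecutive cells. The window takes the
positions $1,\dots,n(p)$ in turn, where $n$ is automatic.
\end{enumerate}
\end{definition}

\begin{definition}[Loop]
Take a family, called the \emph{body}, and split its qubits automatically into
\emph{kept} and \emph{fresh} ones. A \emph{loop} runs the body $T(p)$ times,
where $T$ is automatic. All rounds share the kept qubits, and each round has
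its own copy of the fresh qubits. Write the matrix $V_p(\bot)$ of the body as
\begin{equation}\label{eq:blocks}
\begin{pmatrix}A_p&B_p\\C_p&D_p\end{pmatrix},
\end{equation}
with the kept qubits first. The loop is \emph{periodic} if
$A_p^{k+m}=A_p^{k}$ for some $k\ge0$ and $m\ge1$ independent of $p$.
\end{definition}

Fresh qubits hold the measurement record. The usual syndrome rounds give
periodic loops, as shown in Section~\ref{sec:results}. The next definition
covers loops whose action keeps spreading.

\begin{definition}[Lattice Loop]\label{def:lattice}
Fix a dimension $d$ and a \emph{pattern} $\cJ$, which is a set of nonempty
subsets of $\{1,\dots,d\}$. The cells form the torus
$\Z_{N_1}\times\dots\times\Z_{N_d}$, where each $N_i(p)\ge1$ is automatic. Each
cell has a fixed finite list of qubits, called \emph{lanes}. Each lane is kept
or fresh.

An \emph{atom} is a test $u_J=c$ on a cell $u$, with $J\in\cJ$ and a constant
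$c\in\Z^J$. It means $u_i\equiv c_i\pmod{N_i}$ for all $i\in J$. A \emph{guard}
is a Boolean combination of atoms.

A \emph{template} acts at every cell $u$ that satisfies its guard. It applies
either a fixed one-qubit gate to a fixed lane of $u$, or a C-NOT from a fixed
lane of $u$ to a different fixed lane of $u+\delta$, with $\delta\in\Z^d$
constant. A \emph{lattice loop} is a loop whose body is a fixed list of
templates.

Put $N=\min_iN_i$. The loop is \emph{linear} if $T\le c_0N$ for an integer
$c_0$ independent of $p$. It is \emph{nested} if $\cJ$ is a chain under
inclusion.
\end{definition}

Every template is a layer. Brickwork and other periodic arrangements are
obtained by enlarging the cell. A guard can omit the gates that cross a seam of
the torus, which creates an open boundary. Thus $\cJ=\{\{1\}\}$ covers open
chains, cylinders and slabs. In two dimensions, $\{\{1\},\{1,2\}\}$ also allows
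point defects near the boundary. The pattern $\{\{1\},\{2\}\}$ describes
corners, and it is not a chain.

\begin{definition}[Program]
Blocks and nested linear lattice loops are \emph{programs}. So are the
sequential composition of two programs and any periodic loop whose body is a
program. A program may be moved onto other qubits by an automatic injection,
with the remaining qubits idle.
\end{definition}

\subsection{Properties}
An automatic set of qubits is designated as input. All other qubits are reset
at the start. Qubits outside the designated output are discarded. The Pauli
operators in a specification are indexed by automatic sets and have automatic
bits and signs. Each property is a statement about one size $p$.

\begin{property}[Entanglement Correctness]\label{p:state}
There is no input, and $\cE^\dagger(g)=I$ for every listed generator $g$ of the
target stabilizer state.
\end{property}

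\begin{property}[Error Detection Correctness]\label{p:syndrome}
The input is a data register. The output is that register together with record
qubits $r_j$, which are measured at the end. For every check $g_j$ and every
listed logical operator $\ell$,
\[
\cE^\dagger(Z_{r_j})=g_j,\qquad\cE^\dagger(g_j)=g_j,\qquad
\cE^\dagger(\ell)=\ell.
\]
\end{property}

\begin{property}[Equivalence]\label{p:equiv}
Two programs without measurement or reset, with all qubits as input and output,
satisfy $\cE_1^\dagger(O)=\cE_2^\dagger(O)$ for $O=X_a,Z_a$ and every qubit
$a$.
\end{property}

\begin{property}[$k$-Fault Detection]\label{p:fault}
Here $k$ is fixed. The specification lists output Pauli operators called
detectors and logical observables. Each satisfies $\cE^\dagger(O)=I$. A fault
inserts a Pauli operator on the operands of a gate, directly after that gate.
Every set of at most $k$ faults that flips a logical observable also flips a
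detector.
\end{property}

Property~\ref{p:syndrome} constrains the encoded state as well as the syndrome.
For example, it rejects a 3-qubit extraction circuit followed by
$X\otimes X\otimes X$ on the data, although that circuit reports every syndrome
correctly.

\section{Verification Methodology}
Lemmas~\ref{lem:exact} and~\ref{lem:meaning} show that the abstraction and the
properties are exact. Lemmas~\ref{lem:blocks}--\ref{lem:torus} show that every
program is regular. The two theorems follow them.

\begin{lemma}\label{lem:exact}
Put $v_\lambda=V_p(\lambda)v$. If $\kappa_{G_\lambda}(v_\lambda)=1$ at some
location, then $\cE^\dagger(P(v))=0$. Otherwise
\[
\cE^\dagger(P(v))=(-1)^{\sum_\lambda\sigma_{G_\lambda}(v_\lambda)}P(v_\bot).
\]
A fault $P(f)$ at $\lambda$ multiplies the result by
$(-1)^{\langle f,v_\lambda\rangle}$, where $\langle\cdot,\cdot\rangle$ is the
symplectic product. The factors of several faults multiply.
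\end{lemma}
\begin{proof}
The unitary rows of Table~\ref{tab:gates} give $G^\dagger P(v)G$, by direct
calculation (see~\cite{ag}). The adjoint of measurement fixes $I,Z$ and
annihilates $X,Y$. The adjoint of reset sends $I,Z$ to $I$ and annihilates
$X,Y$. Apply these rules from the last gate to the first. Conjugation by $P(f)$
contributes the stated sign and leaves the vector unchanged.
\end{proof}

\begin{lemma}\label{lem:meaning}
Property~\ref{p:state} holds if and only if the output is the target state.
Property~\ref{p:syndrome} holds if and only if the circuit
implements~\eqref{eq:ideal}. Property~\ref{p:equiv} holds if and only if the
two unitaries agree up to a global phase.
\end{lemma}
\begin{proof}
Each ``if'' direction is immediate. For the converses, let $K$ range over Kraus
operators of the channel from input to output. Suppose $\cE^\dagger(O)=O'$,
where $O$ and $O'$ are Hermitian and unitary. Expanding gives
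\[
\sum_K(OK-KO')^\dagger(OK-KO')=I-I-I+I=0.
\]
Hence $OK=KO'$ for every $K$.

Under Property~\ref{p:state}, each $K$ is a vector fixed by all the generators.
It is therefore a multiple of the target.

Under Property~\ref{p:syndrome} the records are measured, so each Kraus
operator can be taken in the form $K'\otimes\ket s$. The first condition gives
$K'=K'\Pi_s$. By the other two, $K'$ commutes with every Pauli operator that
commutes with the checks. Its Pauli expansion thus contains only products of
checks. Hence $K'=K'\Pi_s$ is a multiple of $\Pi_s$. For each $s$ with
$\Pi_s\ne0$, trace preservation makes the squared moduli of these multiples sum
to one. This is~\eqref{eq:ideal}.

Under Property~\ref{p:equiv}, $U_1U_2^\dagger$ commutes with all Pauli
operators and is a scalar.
\end{proof}

\begin{lemma}\label{lem:blocks}
Blocks are regular. Sequential composition and automatic renaming of qubits
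preserve regularity.
\end{lemma}
\begin{proof}
In a layer, an entry of $V_p(\lambda)$ depends only on the gate acting on the
relevant qubit and on whether that gate comes after $\lambda$.

Suppose the gates after $\lambda$ are C-NOTs that act on basis labels by a
matrix $M$. Then $V_p(\lambda)$ is $M^{-1}$ on the $x$-bits and $M^{\mathsf T}$
on the $z$-bits. For a fan, $M=M^{-1}$. Its off-diagonal entry $(b,a)$ is the
parity of the number of gates $a\to b$ after $\lambda$, which is automatic by
(F2). For a forest, entry $(b,a)$ of $M$ is $1$ exactly when $a=b$, or $a$ is an
ancestor of $b$ and all edges between them come after $\lambda$. The matrix
$M^{-1}$ is the identity plus the child-to-parent adjacency matrix of the edges
after $\lambda$. Both are automatic by (F1).

For a sweep, follow a unit vector backwards. It is unchanged until the window
or the carriers first cover it. Every cell that enters the window later holds
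zero. From then on, the content of the window and carriers evolves by one fixed
linear map on a finite set. It is therefore eventually periodic in the number
of moves, with preperiod and period independent of $p$. A cell retains the
value with which it leaves the window. So each entry of the trace is determined
by comparisons and congruences among the indices.

For a composition of families with traces $V'$ and $V''$, the trace is
$V'_p(\lambda)V''_p(\bot)$ in the first part and $V''_p(\lambda)$ in the
second. Renaming is covered by (F1).
\end{proof}

\begin{lemma}\label{lem:loop}
A loop with a regular body is regular if $A_p^t$ is automatic in $(p,t)$ for
$0\le t\le T(p)$. This holds for every periodic loop with a regular body.
\end{lemma}
\begin{proof}
Omit the subscript $p$. Consider an output vector with part $w_0$ on the kept
qubits and part $w_s$ on the fresh qubits of round $s$. Let $h_s$ be its
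propagated part on the kept qubits just after round $s$.
By~\eqref{eq:blocks}, $h_T=w_0$ and $h_{s-1}=Ah_s+Bw_s$. Therefore
\[
h_s=A^{T-s}w_0+\sum_{s'>s}A^{s'-s-1}Bw_{s'}.
\]
Take a location inside round $s$. On the qubits of that round, the propagated
vector is the trace of the body applied to $(h_s,w_s)$. On the fresh qubits of
round $s'$, it is $Ch_{s'}+Dw_{s'}$ if $s'>s$, and $w_{s'}$ if $s'<s$. All the
coefficient matrices are automatic.

In a periodic loop, $A^t$ is one of the $k+m$ automatic matrices
$I,A,\dots,A^{k+m-1}$. A comparison and a congruence on $t$ select which one.
\end{proof}

\begin{lemma}\label{lem:inverse}
Let $F=\sum_{t\ge1}F_ty^t$, where the $F_t$ are square matrices of a fixed size
over $\F[\xi_1^{\pm1},\dots,\xi_e^{\pm1}]$ and $e\ge0$. Suppose that, for a
fixed integer $r$, all exponents in $F_t$ lie in $[-rt,rt]$. Suppose also that
the coefficient of $y^t\xi^v$ in each entry is automatic in $(t,v)$. Then the
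coefficients of $(I-F)^{-1}$ obey the same exponent bound and are automatic.
\end{lemma}
\begin{proof}
The exponent bound passes to each power of $F$, and so to
$(I-F)^{-1}=\sum_kF^k$. Substitute $y\mapsto y(\xi_1\cdots\xi_e)^r$. On series
obeying the bound, this is an injective ring homomorphism into
$\F[[y,\xi_1,\dots,\xi_e]]$. It changes indices by the linear bijection
$(t,v)\mapsto(t,v+rt\mathbf 1)$, so it preserves automaticity in both
directions.

By (F3), the entries of the substituted matrix $\tilde F$ are algebraic. The
determinant of $I-\tilde F$ has constant term $1$. By Cramer's rule, the
entries of $(I-\tilde F)^{-1}$ are algebraic power series. They are automatic
by (F3). Now undo the substitution.
\end{proof}

Fix a lattice loop. Let the integer $r\ge1$ be at least the sum of
$\|\delta\|$ over its templates, and at least $\|c\|$ for each of its atoms.
All norms are maximum norms. A column of the kept-qubit matrix that belongs to
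a cell $u$ has two locality properties. It is supported within distance $r$ of
$u$, and it depends only on guards evaluated within distance $r$ of $u$.

The same templates act on the infinite lattice $\Z^d$, with atoms read as
equalities of integers. Let $A_\infty$ be the resulting kept-qubit matrix. It
does not depend on $p$.

\begin{lemma}\label{lem:infinite}
If $\cJ$ is a chain, then $A_\infty^t$ is automatic in $t$, the row, and the
column.
\end{lemma}
\begin{proof}
Let the chain be $J_1\subsetneq\dots\subsetneq J_m$. Define $A_j$ by replacing
all atoms over $J_{j+1},\dots,J_m$ with \emph{false}. Then $A_m=A_\infty$, and
each $A_j$ is automatic by (F1). We prove by induction on $j$ that $A_j^t$ is
automatic.

We use the following identification. A finite-range matrix indexed by
$\Z^e\times(\text{a finite set})$ that is invariant under translations of
$\Z^e$ is a finite matrix over $\F[\xi_1^{\pm1},\dots,\xi_e^{\pm1}]$. The
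matrix $A_0$ is invariant under all translations. So Lemma~\ref{lem:inverse},
applied to $F=yA_0$, gives the case $j=0$.

Let $j\ge1$ and $\Delta=A_j-A_{j-1}$. A column of $\Delta$ is zero unless an
atom over $J_j$ is true within distance $r$ of its cell. Hence
$\Delta=\Theta\Delta\Theta$, where $\Theta$ projects onto the cells in
\[
W=\{u\in\Z^d:\|u_{J_j}\|\le3r\}.
\]
Put $K=\sum_{t\ge0}A_{j-1}^ty^t$. Expanding $(A_{j-1}+\Delta)^t$ according to
the positions of the factors $\Delta$ gives
\[
\sum_{t\ge0}A_j^ty^t=K+K\sum_{k\ge0}(y\Delta K)^k\,y\Delta K .
\]
Put $F=y\Delta K\Theta$ and $E=\Theta+F+F^2+\cdots$. Since
$\Delta=\Theta\Delta$, the identity becomes
\begin{equation}\label{eq:dyson}
\sum_{t\ge0}A_j^ty^t=K+KE\,y\Delta K .
\end{equation}

We now use the chain condition. The atoms that remain in $A_{j-1}$ and $A_j$
test only coordinates in $J_j$. Both matrices are therefore invariant under
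translations of the other $e=d-|J_j|$ coordinates. So are $\Theta$ and $F$.
Moreover, $F$ is supported on $W\times W$, and $W$ is a finite union of orbits
of these translations. Thus $F$ is a finite matrix of the kind considered in
Lemma~\ref{lem:inverse}. Its coefficient $F_t=\Delta A_{j-1}^{t-1}\Theta$ has
range at most $rt$. It is automatic by the induction hypothesis and (F2). By
Lemma~\ref{lem:inverse}, the coefficients $E_t$ of $E$ are automatic and have
range at most $rt$.

Taking the coefficient of $y^t$ in~\eqref{eq:dyson} gives
\[
A_j^t=A_{j-1}^t+\sum_{t_1+t_2+t_3=t-1}
A_{j-1}^{t_1}E_{t_2}\Delta A_{j-1}^{t_3}.
\]
Each entry of the sum is the parity of a finite set of tuples, made of three
times and three intermediate indices. That set is automatic, jointly in $t$,
the row, and the column. So (F2) completes the induction.
\end{proof}

\begin{lemma}\label{lem:torus}
Every nested linear lattice loop is regular.
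\end{lemma}
\begin{proof}
The body is regular by Lemma~\ref{lem:blocks}. By Lemma~\ref{lem:loop}, it
suffices to show that $A_p^t$ is automatic for $t\le c_0N$. Put
$h=\max(1,\lfloor N/(10r)\rfloor)$. We first treat powers $s\le h$.

If $N<10r$, then $s\le1$ and $A_p^s$ is $I$ or $A_p$. Otherwise, take a column
of $A_p^s$ and lift its cell to a point of $\Z^d$ whose $i$th coordinate has
absolute value at most $N_i/2$ for every $i$. In $s$ rounds, only cells within
distance $rs\le N/10$ of this point are involved, including those where guards
are evaluated. This ball embeds in the torus. For a cell $u$ in it and a
constant $c$ of an atom,
\[
|u_i-c_i|\le N_i/2+N/10+r<N_i .
\]
So $u_i\equiv c_i\pmod{N_i}$ if and only if $u_i=c_i$. The guards on the torus
and on $\Z^d$ therefore agree throughout the ball. It follows that the column
of $A_p^s$ is the projection of the lifted column of $A_\infty^s$.

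Only lifts $u$ with $|u_i|<N_i$ for all $i$ can contribute to a given entry.
There are at most $2^d$ of them, and they are definable by addition. By
Lemma~\ref{lem:infinite}, $A_p^s$ is automatic for $s\le h$.

Finally, $h\ge N/(20r)$, so $t\le qh$ with the constant $q=20c_0r$. Put
$s_k=\min(h,\max(0,t-(k-1)h))$ for $k=1,\dots,q$. These are automatic functions
of $(p,t)$, and they sum to $t$. Hence $A_p^t=A_p^{s_1}\cdots A_p^{s_q}$ is a
product of a fixed number of automatic matrices.
\end{proof}

\begin{theorem}\label{thm:main}
There is an algorithm that takes a program and one of
Properties~\ref{p:state}--\ref{p:fault} (two programs for
Property~\ref{p:equiv}) and returns a finite automaton accepting exactly the
sizes at which the property holds. In particular, correctness at all sizes is
decidable, and a failing size is found if there is one. The same algorithm
works for every regular family.
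\end{theorem}
\begin{proof}
Every program is a family. Its locations are tuples that list the component,
the round, and the position within the round. By Lemmas~\ref{lem:blocks},
\ref{lem:loop} and~\ref{lem:torus}, and induction on its construction, it is
regular.

We first compute an automaton for the trace. The trace is the unique function
that equals $I$ at the last location and satisfies
\[
V_p(\lambda^-)=L_\lambda V_p(\lambda),
\]
where $\lambda^-$ is the predecessor of $\lambda$. The predecessor is
definable from the lexicographic order. Each row of $L_\lambda$ has at most two
nonzero entries. For a candidate automaton, the assertion that these equations
hold for all $p$ is thus a first-order sentence about automatic relations. It
is decidable by (F1). Enumerate automata until one passes. The search ends
because the family is regular.

Now let $v$ range over the vectors in the specification. By (F2), the bits of
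$v_\lambda=V_p(\lambda)v$ are automatic in $p$, $\lambda$, the qubit, and the
index of $v$. In Lemma~\ref{lem:exact}, the zero flag is an existential
statement over locations, and the sign is a parity over locations. So the
abstract observable for $\cE^\dagger(P(v))$ is automatic.

Properties~\ref{p:state}--\ref{p:equiv} compare such observables bit by bit.
Property~\ref{p:fault} also quantifies over $k$ locations and the finitely many
Pauli operators at each, including the identity. By Lemma~\ref{lem:exact},
whether these faults flip an observable depends on at most $4k$ bits of the
vectors $v_\lambda$. In every case, (F1) yields an automaton for the set of
correct sizes. Test its complement in $\cP$ for emptiness.
\end{proof}

Once this automaton is built, any single size $p$ is checked in one pass over
the binary digits of $p$. The next theorem shows that three restrictions in
Theorem~\ref{thm:main} cannot be dropped.

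\begin{theorem}\label{thm:sharp}
Consider Property~\ref{p:state} with a GHZ target.
\begin{enumerate}
\item[(a)] Let $\cJ$ be any pattern that is not a chain. Correctness at all
sizes is undecidable for families with one size parameter, made of blocks and
a single linear lattice loop of C-NOT gates with pattern $\cJ$.
\item[(b)] Let $g:\N\to\N$ tend to infinity. Consider families made of blocks
and lattice loops of C-NOT gates with $d=2$ and $\cJ=\{\{1\}\}$. It is
undecidable whether such a family is correct at all sizes at which every loop
satisfies $T\le g(N)N$.
\item[(c)] If templates may contain Toffoli gates, correctness at all sizes is
undecidable with a single linear lattice loop, $d=2$, and no guards.
\end{enumerate}
\end{theorem}
\begin{proof}
In each case we run a classical reversible circuit on a basis state and mark
one of its qubits as a \emph{flag}. We also prepare a GHZ state on separate
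output qubits and apply a C-NOT from the flag to one of them. The output is
correct if and only if the flag is $0$. A swap below stands for three C-NOTs.

(a) Choose incomparable $J,J'\in\cJ$, and coordinates $i\in J\setminus J'$ and
$i'\in J'\setminus J$. Take a deterministic two-counter machine that starts
with zero counters and clears them before halting. Whether it halts is
undecidable~\cite{minsky}.

Set $N_1=\dots=N_d=n+2$ and $T=n$. Give each machine state $q$ two kept lanes
$a_q$ and $b_q$. Represent the configuration $(q,c,c')$ by a single $1$ in lane
$a_q$ of the cell $ce_i+c'e_{i'}$, where the $e_j$ are the coordinate vectors.
On these cells, the atom $u_J=0$ tests $c=0$, and the atom $u_{J'}=0$ tests
$c'=0$.

Each branch of an instruction, from state $q$ to state $q'$, gives a C-NOT
template from $a_q$ to $b_{q'}$. Its offset is the change in the counters, and
its guard is the test of that branch. The halting state gives no template.
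Together the templates perform $b\mapsto b+\Gamma a$ for a linear map $\Gamma$.
End the round by swapping $a_q$ and $b_q$ for all $q$. This is the usual
second-order way to make a rule reversible~\cite{tm}.

Start with $b=0$ and $a=w$, the initial configuration. After $t$ rounds,
$a=f_t(\Gamma)w$. Here $f_{-1}=0$, $f_0=1$ and
$f_{t+1}(y)=yf_t(y)+f_{t-1}(y)$, so $f_t$ is monic of degree $t$. No counter
wraps around within $n$ steps. Hence for $s\le n$, the vector $\Gamma^sw$ is
the configuration at step $s$, or zero if the machine halted earlier.

Let the flag be the $a$-lane of the halting state at the origin. If the machine
never halts, every $\Gamma^sw$ with $s\le n$ is zero there, so the flag is $0$
for all $n$. If it halts at step $n$, only the leading term of $f_n(\Gamma)w$
is nonzero there, so the flag is $1$ at size $n$.

(b) Take a finite system of linear equations and equations $p_c=p_ap_b$. Its
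solvability in positive integers is undecidable~\cite{matiyasevich}. Replace
each product equation by
\begin{equation}\label{eq:scale}
m'=m\,p_b,\qquad m'+p_c=(m+p_a)\,p_b,
\end{equation}
with new unknowns $m,m'$. This preserves solvability. Every old solution
extends to new solutions with $m$ arbitrarily large. Let the unknowns be the
size parameters, and let the linear equations define $\cP$.

We test an equation $\gamma=\alpha\beta$ by a loop with $N_1=\alpha$,
$N_2=\alpha+\beta+\gamma$ and $T=\gamma$. It has two kept lanes $a,b$. Swapping
$a_u$ with $b_u$, and then $b_u$ with $a_{u+\delta}$, moves a single $1$ in lane
$a$ by $\delta$. A round does this at all cells with $\delta=e_1$. It then does
it with $\delta=e_2$ under the guard $u_1=0$. A $1$ that starts at the origin
ends at $(\gamma\bmod\alpha,\lfloor\gamma/\alpha\rfloor)$. This cell is
$(0,\beta)$ exactly when $\gamma=\alpha\beta$.

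Use a separate torus for each equation in~\eqref{eq:scale}. Put a $1$ at the
origin of the first. After each loop, copy lane $a$ of cell $(0,\beta)$ by a
C-NOT to the origin of the next torus. After the last loop, copy it to the
flag. The flag is $1$ exactly at solutions of the system.

At a solution, both loops for~\eqref{eq:scale} have $T/N=p_b$ and $N\ge m$. So
$T\le g(N)N$ once $m$ is large enough. The family therefore fails at an
admissible size if and only if the system is solvable.

(c) Use (a) with $\cJ=\{\{1\},\{2\}\}$. Add two marker lanes. An initial layer
sets them to $1$ on the lines $u_1=0$ and $u_2=0$, respectively. Replace a
C-NOT guarded by $u_i=0$ with a Toffoli gate whose second control is the
marker. Replace a C-NOT guarded by $u_i\ne0$ with an unguarded C-NOT followed
by that Toffoli gate.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:sharp}(a) give the dichotomy. With linear
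lattice loops of pattern $\cJ$, verification at all sizes is decidable if and
only if $\cJ$ is a chain.

\section{Results on Example Families}\label{sec:results}
This section shows that familiar circuits are programs. All statements are
analytical.

\textbf{Entanglement generation.}
After one Hadamard gate, the star-shaped GHZ circuit is a fan, and the chain is
a sweep. The logarithmic-depth doubling circuit is a forest. The parent of $v$
is obtained by erasing its leading binary digit, so ancestors are obtained by
erasing all digits above some position, which is an automatic relation. The
constant-depth protocol measures neighbouring parities and corrects qubit $i$
by the sum of the outcomes with index $j<i$. It consists of layers and one fan.
Theorem~\ref{thm:main} decides Property~\ref{p:state} for these circuits, and
for any variant of them that is still a program.

\textbf{Error detection.}
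Consider a round that resets fresh ancillas, couples them to the data by layers
or fans, and measures them. Ancillas may receive Hadamard gates before and
after the coupling. Assume that each C-NOT joins an ancilla to a data qubit,
and that each ancilla is always a control or always a target.

Propagate a data vector backwards through this round. The $x$-bit of a control
ancilla and the $z$-bit of a target ancilla start at zero and are not changed
by the coupling. These are the only ancilla bits that act on the data. Hence
$A_p=I$, and the loop is periodic, whether or not the gate order is correct.

This covers the usual bare-ancilla rounds for repetition codes, $n\times n$
Shor codes, and toric and planar surface codes. Their checks and logical
operators are definable by (F1). Corners cause no difficulty, since periodic
loops need no nesting condition. Properties~\ref{p:syndrome} and~\ref{p:fault}
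are therefore decidable for all distances and all numbers of rounds at once.
For Property~\ref{p:syndrome}, list each check once per round.

\textbf{Deep circuits.}
A linear number of rounds of a fixed Clifford brickwork circuit on a ring, an
open chain, or a cylinder whose sides are proportional is a nested linear
lattice loop. So it is decidable, for example, whether such a circuit on a
chain implements the mirror permutation for every length. The correct sizes of
a loop can be sparse, as the next example shows.

\begin{proposition}
There is a program on $2n$ qubits, $n\ge2$, with one lattice loop and no
guards, that prepares the GHZ state if and only if $n$ is a power of two.
\end{proposition}
\begin{proof}
Take a ring of $n$ cells with kept lanes $a,b$. A round applies C-NOTs from
$a_u$ to $b_u$ and to $b_{u+1}$, and then swaps the lanes. On basis labels,
viewed over $\F[\xi]/(\xi^n-1)$, it acts by
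\[
M=\begin{pmatrix}\tau&1\\1&0\end{pmatrix},\qquad\tau=1+\xi .
\]
The program applies $H$ to $a_0$ and runs $2n$ rounds. It ends with a C-NOT
chain that starts at $a_0$ and visits all qubits. Put $w=(1,0)^{\mathsf T}$.
The chain is invertible and maps $w$ to the all-ones label. So the output is
the GHZ state exactly when $M^{2n}w=w$. Since $w$ and $Mw$ form a basis, this
is equivalent to $M^{2n}=I$.

We have $M^2=\tau M+I$. If $n$ is a power of two, repeated squaring gives
$M^{2n}=\tau^nM^n+I$. This equals $I$, because $\tau^n=1+\xi^n=0$.

Conversely, suppose that $M^{2n}=I$ and that the odd part $m$ of $n$ exceeds
$1$. Substitute for $\xi$ an $m$th root of unity $\zeta\ne1$ in
$\overline{\F}$. An eigenvalue $\mu$ of the resulting matrix satisfies
$\mu+\mu^{-1}=1+\zeta\ne0$ and $\mu^{2n}=1$. In characteristic two, this forces
$\mu^m=1$ and $\mu\ne1$. There are $m-1$ distinct values of $1+\zeta$, but only
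$(m-1)/2$ values of $\mu+\mu^{-1}$. This is a contradiction.
\end{proof}

This program is correct on $4,8,\dots,8192$ qubits, which are all the sizes in
the GHZ benchmark of~\cite{source}. It is wrong at almost every other size. Its
set of correct sizes is not eventually periodic, so no threshold together with
finitely many residue classes describes it. A finite automaton on binary digits
does.

\section{Conclusion and Future Directions}
An exact bit-vector abstraction, indexed by binary numerals, gives a decision
procedure for error detection and entanglement generation at every size. It
covers circuits with measurement, feed-forward, and linear depth in any
dimension. For lattice loops, the decidable defect patterns are exactly the
chains, and the linear depth bound cannot be relaxed in general.

Several questions remain. The trace automaton is found by enumeration, so a
practical tool would need a direct construction with bounds on its size.
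Theorem~\ref{thm:sharp}(b) uses two dimensions, and we do not know whether
loops of unbounded depth on a line are decidable. Finally,
Property~\ref{p:fault} fixes the number of faults. Deciding fault bounds that
grow with the code distance would require further ideas.

\end{document}
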